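\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\title{Maximum Spectral Radius of $\{0,1\}$-Tensors\\ between Consecutive Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g_r(e)$ be the largest spectral radius of a $\{0,1\}$-tensor of order $r\ge3$ with $e$ ones. Bai and Lu showed that $g_r(e)\le e^{(r-1)/r}$, and studied the maximum tensors when $e$ is within $r+1$ of an $r$th power. We treat the whole interval $k^r+2\le e<(k+1)^r$ for large $k$. Every maximum tensor has dimension $k+1$, and we find $g_r(e)-k^{r-1}$ up to a factor $1+O(1/k)$. Every maximum tensor contains an all-one principal sub-tensor of dimension $k$ unless $(k+1)^r-e=O(k^{r-2})$, and this exponent is best possible. We determine the maximum tensors exactly when $e$ is within $c_rk$ of $k^r$, apart from finitely many offsets for $r=3$. For $r=3$ we also determine them exactly for a set of $e$ of density one.
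\end{abstract}

\section{Introduction}
Brualdi and Hoffman \cite{BH} asked which $\{0,1\}$-matrices with $e$ ones have the largest spectral radius, and answered the question for $e=k^2$ and $e=k^2+1$. Friedland \cite{F} settled further cases near a square, and Cheng and Weng \cite{CW} completed the solution. For $k^2+2\le e<(k+1)^2$, the extremal matrix has $k+1$ non-isolated indices, and it contains an all-one principal $k\times k$ block unless $e=(k+1)^2-4$.

This paper concerns tensors of a fixed order $r\ge3$. Put $d=r-1$. We index the entries of a tensor $A$ by \emph{words} $w=w_0w_1\cdots w_d$, whose letters are called vertices. The \emph{head} of $w$ is $w_0$, and its \emph{tail} is $w'=w_1\cdots w_d$. The entries with head $i$ form the $i$th \emph{slice}. For a word $\beta$, let $x^\beta$ be the product of the $x_i$ over its letters. The spectral radius $\rho(A)$ is the largest modulus of a number $\lambda$ for which
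\[
(Ax^d)_i:=\sum_{w:\,w_0=i}A_wx^{w'}=\lambda x_i^d\qquad\text{for all }i
\]
has a nonzero complex solution. We identify a $\{0,1\}$-tensor with its set of ones, and we always discard isolated vertices. The all-one tensor of dimension $k$ is $J_k^r$. Let $g_r(e)$ be the maximum of $\rho(A)$ over $\{0,1\}$-tensors with $e$ ones. A tensor attaining it is a \emph{maximum tensor}. Throughout we write
\[
e=k^r+l=(k+1)^r-m,\qquad l\ge0,\quad m\ge1.
\]

Bai and Lu \cite{BL} proved that $g_r(e)\le e^{d/r}$, with equality only for $l=0$. For large $k$ they gave a list of maximum tensors for $l\le r$ and for $m\le r+1$. Their main tool is a stability theorem for $e$ within $o(k^{(2r-2)/(r^2-r+2)})$ of an $r$th power, under an assumption on one diagonal entry. We know of no later progress on this problem. Our first result removes both restrictions from the stability theorem.

\begin{theorem}\label{stab}
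There is a constant $C_r$ such that every $\{0,1\}$-tensor $A$ with $e$ ones has a vertex set $L$ with
\[
|A\,\triangle\,L^r|\le C_r\bigl(e-\rho(A)^{r/d}\bigr).
\]
In particular, $g_r(e)\le\bigl(e-\min(l,m)/C_r\bigr)^{d/r}$ for every $e$.
\end{theorem}

Let $|K|=k$ and $v\notin K$. A \emph{border word} is a word over $K\cup\{v\}$ containing $v$ exactly once. A tensor is \emph{bordered} if it consists of $K^r$ and some border words. Define
\[
\phi(l)=\max_{a\in\{0,\dots,l\}}(l-a)a^{1/d}=(1+O(1/l))\,d\,(l/r)^{r/d}.
\]

\begin{theorem}\label{main}
Let $k$ be sufficiently large in terms of $r$, and let $l\ge2$.
\begin{enumerate}
\item Every maximum tensor has dimension $k+1$.
\item If $m\ge C_r'k^{r-2}$, for a suitable constant $C'_r$, then every maximum tensor is bordered.
\item If $m=(4+o(1))\binom r2k^{r-2}$, then no maximum tensor contains $J_k^r$ as a principal sub-tensor.
\item Uniformly in $l$,
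\[
g_r(e)=k^d+\bigl(1+O(1/k)\bigr)\frac{\phi(l)}{k^2}
=(k+1)^d-\bigl(1+O(m/k^d)\bigr)\frac m{k+1}.
\]
\end{enumerate}
\end{theorem}

Two more terms are needed for the exact results. The \emph{class} of a word is the set of its rearrangements. If $A$ has a positive eigenvector $x$, then moving a one from $i\beta$ to $i\beta'$, where $x^\beta=x^{\beta'}$, preserves both $x$ and $\rho(A)$. Tensors related by such moves and by relabelling are \emph{twins}.

\begin{theorem}\label{small}
There is $c_r>0$ such that, for large $k$, the maximum tensors in the following cases are exactly the twins of the tensor $T$ described.
\begin{enumerate}
\item Let $2\le l\le c_rk$, and exclude $10\le l\le44$ if $r=3$. Let $a$ be the unique maximizer in $\phi(l)$, and let $v=k+1$. Add $l$ ones to $J_k^r$ by filling the classes of $v1^d,\ v1^{d-1}2,\ v1^{d-1}3,\dots$ in turn, so that $a$ ones have head $v$. If the class of $v1^{d-1}i$, $i\ge2$, is left incomplete and has $g$ ones with head $v$, then it has $g$ ones with head $i$ when $l-ra>-r/2$, and $g-1$ otherwise.
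\item Let $1\le m\le c_rk$. Delete $m$ ones from $J_{k+1}^r$ by emptying the classes of $1^r,\ 1^d2,\ 1^d3,\dots$ in turn. If the class of $1^di$ is only partly emptied, delete $i1^d$ exactly when more than $r/2$ words of this class are deleted.
\end{enumerate}
\end{theorem}

Item 2 corrects Theorem 3(3) in the arXiv version of \cite{BL}. That theorem puts all zeros in one slice when $m\le r$, which is not optimal for $r/2+1<m\le r$. For example, when $r=m=3$, deleting $111,112,211$ is better than deleting $111,112,121$.

For $r=3$, let $[i,i']$ denote the class of the border word $vii'$.

\begin{theorem}\label{three}
Let $r=3$ and $\varepsilon>0$, and let $k$ be large in terms of $\varepsilon$. Put $\gamma=l/(3k^2)$ and $l'=\max(l,3k^2-l)$. Write $l'=3j^2+6q+c$ with $j=\lfloor\sqrt{l'/3}\rfloor$ and $0\le c\le5$. Assume that
\[
\gamma,\ \ 1-\gamma,\ \ |\gamma-\tfrac12|\ \ge\varepsilon,\qquad q,\ \ j-q,\ \ |k-j-q|\ \ge\varepsilon k.
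\]
Select all words of the classes $[i,i']$ with $i,i'\le j$, together with
\begin{itemize}
\item[\rm(V)] $[1,j+1],\dots,[1,j+q]$ and $c$ words of $[1,j+q+1]$, if $\gamma<\frac12$ and $q<k-j$;
\item[\rm(H)] $[j+1,1],\dots,[j+1,q]$ and $c$ words of $[j+1,q+1]$, otherwise.
\end{itemize}
Let $T$ be the bordered tensor in which the selected words are the ones of the border if $\gamma>\frac12$, and the zeros of the border if $\gamma<\frac12$. Among the three letters of the last class, let the two with the fewest ones in their slices each be the head of $\lfloor(c+1)/3\rfloor$ of the $c$ words. Then the maximum tensors are exactly the twins of $T$.
\end{theorem}

The assumptions exclude a proportion $O(\varepsilon)$ of the values of $l$. Thus $g_3(e)$ and the maximum tensors are determined for a set of $e$ of density one. We do not determine them for every $e$. For $r\ge4$, doing so would require maximizing the sum of squared degrees of a $d$-uniform hypergraph of given density; see the remark in Section 4. Gruslys, Letzter and Morrison \cite{GLM} met the same problem in their work on Lagrangians. For graphs it was solved by Ahlswede and Katona \cite{AK}, whose theorem we use.

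Several other ideas have earlier sources. Theorem \ref{stab} starts from the deficit in Young's inequality, as does the argument of \cite{BL}, and its form resembles the stability theorem of \cite{EFKY} for the Loomis--Whitney inequality. Expansion about the all-one matrix goes back to \cite{F}. The convexity step in Lemma \ref{exchange} is of Donsker--Varadhan type; see \cite{FG} for tensors.

Section 2 contains the perturbation lemmas. Section 3 proves Theorem \ref{stab} and a lower bound. Theorems \ref{main}, \ref{small} and \ref{three} are proved in Sections 4, 5 and 6. Two elementary lemmas are proved in the Appendix.

\section{Lemmas on nonnegative tensors}
Implied constants depend on $r$, and in Section 6 also on $\varepsilon$. We work along an arbitrary sequence with $k\to\infty$ and pass to subsequences freely. In particular, to obtain $c_r$ and $C'_r$ it suffices to treat sequences with $\min(l,m)=o(k)$ and with $m/k^{r-2}\to\infty$, respectively. We write $|w|_i$ for the number of occurrences of $i$ in $w$, and $\|\cdot\|_1$ for the sum of the absolute values of all entries.

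A nonnegative tensor is \emph{weakly irreducible} if the digraph with arcs $w_0\to w_j$, for $A_w>0$ and $j\ge1$, is strongly connected. The following facts are known \cite{YY,FGH,SSZ,Qi}.

\begin{lemma}\label{PF}
Let $A$ be a nonnegative tensor.
\begin{enumerate}
\item $\rho(A)$ has a nonnegative eigenvector and is monotone in the entries. For every $x>0$, it lies between the minimum and the maximum of $(Ax^d)_i/x_i^d$.
\item If $A$ is weakly irreducible, it has a unique positive eigenvector up to scaling, its \emph{Perron vector}. Both bounds in Item 1 are strict for every other $x>0$.
\item $\rho(A)$ is the spectral radius of some weakly irreducible principal sub-tensor.
\item If $A$ is symmetric, then $\rho(A)=\max_{x\ge0,\,x\ne0}\sum_wA_wx^w/\|x\|_r^r$.
\end{enumerate}
\end{lemma}

(For the strictness, scale $x$ to touch the Perron vector from one side. Equality in the corresponding bound makes the set of touching coordinates closed under arcs.)

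We expand the spectral radius of two kinds of tensors together. Fix a parameter $t>0$.
\begin{itemize}
\item[$(+)$] $A$ is bordered. It has $a\ge1$ border words with head $v$ and $b\ge1$ others, of which $b_i$ have head $i\in K$. Give the former weight $\tau=b/(da)$ and the latter weight $1$. Let $D_i$ be the weighted number of occurrences of $i$ in these $a+b$ words. Put $\eta=t^{r/d}a^{1/d}/d$ and $h(x)=((Ax^d)_v/a)^{1/d}$.
\item[$(-)$] $A=K^r\setminus Z$, where now $|K|=k+1$ and $b=|Z|$. Let $b_i$ count the words of $Z$ with head $i$, and let $D_i$ count the occurrences of $i$ in $Z$. Put $\eta=-t/d$ and $h(x)=1$.
\end{itemize}
In both cases $\sum D_i=rb$. Let $B_i(x)$ be the sum of $x^{w'}$ over the words counted by $b_i$, omitting the factor $x_v$ in case $(+)$. Put $\beta=\max b_i$, $\iota_i=rb_i-D_i$, and
\begin{equation}\label{Q}
Q=\sum_{i\in K}\Bigl(b_iD_i-\frac r2b_i^2\Bigr)=\frac1{2r}\sum_{i\in K}(D_i^2-\iota_i^2).
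\end{equation}
Note that $Q=O(b\beta)$.

\begin{lemma}\label{expand}
If $|\eta|\beta$ is small enough, the system $x_i^d=1+d\eta h(x)B_i(x)$, $i\in K$, has a unique solution near the all-one vector. The sum $F=\sum_{i\in K}x_i$ has the following properties.
\begin{enumerate}
\item $\rho(A)-1/t$ has the same sign as $F^d-1/t$.
\item $F=|K|+\eta b+\eta^2Q+O(|\eta|^3b\beta^2)$.
\item Let $R_j$ be the sum of the terms of degree greater than $j$ in the expansion of $F$ in $\eta$. Suppose that two tensors of the same kind differ in $N$ entries, and that both have $|\eta|b$ small and, in case $(+)$, $a\asymp b\asymp l$. Then their values of $R_j$, at the same $t$, differ by $O(|\eta|^{j+1}b^jN)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $x\mapsto((1+d\eta hB_i)^{1/d})_i$ is a contraction near the all-one vector in the maximum norm. In case $(+)$, extend the solution by $x_v=(ta)^{1/d}h(x)$. Then $(Ax^d)_i-x_i^d/t$ equals $F^d-1/t$ on $K$ and vanishes at $v$. Item 1 follows from Lemma \ref{PF}.

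We have $x_i=1+\eta b_i+O(\eta^2b_i\beta)$. Substitute this on the right of
\[
x_i=1+\eta hB_i-\tfrac{d-1}2\eta^2b_i^2+O(|\eta|^3b_i\beta^2).
\]
Since $h\sum B_i=b+\eta\sum b_i(D_i-b_i)+O(\eta^2b\beta^2)$, Item 2 follows.

For Item 3, regard the coefficient vectors $X$ of $(\eta B_i)_i$ and $Y$ of $h^d$ as complex variables. The same contraction shows that $F-|K|$ is holomorphic and bounded, uniformly in $k$, when $\|X\|_1$ is small and $Y$ is $\ell^1$-close to a probability vector. By Cauchy's estimates, the derivatives of $R_j$ in $X$ and $Y$ have norms $O(\|X\|_1^j)$ and $O(\|X\|_1^{j+1})$. Here $\|X\|_1=|\eta|b$, and the two tensors differ by $O(|\eta|N)$ in $X$ and by $O(N/b)$ in $Y$.
\end{proof}

For a maximum tensor $A$ we take $t=1/\rho(A)$. By Item 1, $F=\rho(A)^{1/d}$, and no competitor to which the lemma applies has a larger $F$.

Now suppose that $l\to\infty$, and put $y=(l/(rk^d))^{1/d}$. Call a nonnegative tensor on $K\cup\{v\}$ \emph{typical} if it is within $\ell^1$-distance $o(l)$ of a bordered tensor with $a\sim l/r$ and $b\sim dl/r$.

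\begin{lemma}\label{exchange}
If $B$ and $B'$ are typical, then, with errors uniform in $w$,
\[
\rho(B')-\rho(B)\ge\frac1k\sum_w(B'_w-B_w)(1+o(1))\,y^{|w|_v}.
\]
\end{lemma}
\begin{proof}
Only $o(k)$ arcs inside $K$ are missing, and $v$ has arcs to and from $K$. So $B$ is weakly irreducible. Slice sums give $\rho(B)\sim k^d$. Normalize the Perron vector by $\sum_Kx_i=\rho(B)^{1/d}$, and let $X=\max x_i$. The eigenvalue equations give $x_i^d=1+o(X^d)$ on $K$ and $x_v^d\le1+o(X^d)$. Hence $x_i\to1$ uniformly on $K$, and then $x_v\sim y$. The same holds for the Perron vector $x'$ of $B'$.

The irreducible matrix $(x_i^{1-d}\partial_j(Bx^d)_i)$ has eigenvector $x$ with eigenvalue $d\rho(B)$. Its left Perron vector yields $u>0$ such that
\begin{equation}\label{left}
\sum_wB_wu_{w_0}\,\partial_jx^{w'}=d\rho(B)u_jx_j^{d-1}\qquad\text{for all }j.
\end{equation}
Normalize by $\sum_Ku_i=k$, and let $U$ be the largest of $u_v/y$ and the $u_i$, $i\in K$. Equation \eqref{left} gives $u_j=1+o(U)$ on $K$, and then $u_v/y=1+o(U)$, since $b\sim dk^dy^d$. Thus $u_j\to1$ and $u_v\sim y$.

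Write $x_i'=x_i\exp\xi_i$ and $\ell_w=\xi_{w_1}+\dots+\xi_{w_d}-d\xi_{w_0}$. By \eqref{left}, $\sum_wB_wu_{w_0}x^{w'}\ell_w=0$. Therefore
\[
\sum_wB_wu_{w_0}x^{w'}\exp\ell_w\ge\rho(B)\sum_iu_ix_i^d,\qquad
\sum_wB'_wu_{w_0}x^{w'}\exp\ell_w=\rho(B')\sum_iu_ix_i^d.
\]
Subtract, and use $\ell_w=o(1)$ and $\sum u_ix_i^d\sim k$.
\end{proof}

The next lemma is proved in the Appendix. In it, $\|s\|$ is the distance from $s$ to the nearest integer.

\begin{lemma}\label{subadd}
Let $\chi$ be continuous and $1$-periodic, with $\chi(0)=0$ and $\chi''\le-c<0$ on $(0,1)$. Then $\chi$ is subadditive. If a sequence of finite lists $(s_i)$ satisfies $\sum\chi(s_i)\le\chi(\sum s_i)+o(1)$, then $\sum\|s_i\|=o(1)$ after one term is removed from each list.
\end{lemma}

\section{General bounds on $g_r(e)$}
\begin{proof}[Proof of Theorem \ref{stab}]
If $\rho(A)=0$, take $L=\emptyset$. Otherwise let $\sigma=\rho(A)^{1/d}$ and $\Phi=e-\sigma^r$. Take a nonnegative eigenvector for $\rho(A)$ with $\sum x_i^r=\sigma$. Then $\sum_{w\in A}x^w=\sigma^r=\sum_w(x^w)^r$. With $f(s)=s^r-rs+d\ge0$, this gives
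\begin{equation}\label{deficit}
\sum_{w\in A}f(x^w)+\sum_{w\notin A}(x^w)^r=d\Phi.
\end{equation}
Choose letters independently from the distribution $\pi(i)=x_i^r/\sigma$. Call $w$ \emph{bad} if $|\log x^w|>1/4$, including the case $x^w=0$. For bad words, $f(x^w)$ is at least a positive constant times $\max(1,(x^w)^r)$. By \eqref{deficit}, $A$ contains $O(\Phi)$ bad words, and a random word is bad with probability $\delta=O(\Phi/\sigma^r)$.

Let $L=\{i:|\log x_i|\le1\}$ and $M=\{i:|\log x_i|\le1/4\}$. We claim that $\pi(L^c)=O(\delta)$, and we may assume $\delta\le4^{-r}$. A word whose letters all have $\log x_i>1/4$, or all have $\log x_i<-1/4$, is bad. So $\pi(M)\ge1-2\delta^{1/r}\ge1/2$. For $i\in M$, $j\notin L$ and any tail $\beta$, one of $i\beta$ and $j\beta$ is bad. Hence $\pi(M)\pi(L^c)\le2\delta$, proving the claim.

Each word that is not bad has probability at least a constant times $\sigma^{-r}$. So only $O(\Phi)$ such words lie outside $L^r$, and $|A\setminus L^r|=O(\Phi)$. Finally, each word of $L^r\setminus A$ contributes at least a positive constant to \eqref{deficit}.
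\end{proof}

\begin{lemma}\label{lower}
Let $k$ be large. A tensor of kind $(+)$ satisfies
\begin{equation}\label{first}
\rho(A)^{1/d}=k+(1+O(1/k))\frac{ba^{1/d}}{dk^r}.
\end{equation}
If $l\ge2$, then $g_r(e)^{1/d}\ge k+(1-O(1/k))\phi(l)/(dk^r)$, and every maximum tensor is weakly irreducible.
\end{lemma}
\begin{proof}
We have $k^d\le\rho(A)\le(k+1)^d$. For $t=1/\rho(A)$ this gives $\eta=O(k^{-d})$, while $\beta=O(k^{d-1})$. So \eqref{first} follows from Lemma \ref{expand}. The maximizer in $\phi(l)$ is $\lfloor l/r\rfloor$ or $\lceil l/r\rceil$, and a bordered tensor realizes it whenever $l\le rk^d$. For larger $l$, use monotonicity and $l=(1+O(1/k))rk^d$.

Let $A$ be maximum, and let $A\cap U^r$ be weakly irreducible with the same spectral radius. Since $k^d<\rho(A)$ and $e<(k+1)^r$, this sub-tensor has a zero. If $A$ had a one outside $U^r$, moving it to that zero would increase the spectral radius.
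\end{proof}

\section{Stability and structure of maximum tensors}
In this section $A$ is a maximum tensor, $l\ge2$, $\sigma=\rho(A)^{1/d}$ and $t=1/\rho(A)$. We may assume that $l/(rk^d)\to\gamma\in[0,1]$, and that $l$ is constant or tends to infinity.

\begin{lemma}\label{coarse}
If $l$ is constant, then $A$ is bordered. If $l\to\infty$, then $A$ differs in $o(l)$ entries from a bordered tensor with $a\sim l/r$ and $b\sim dl/r$.
\end{lemma}
\begin{proof}
As $\sigma\ge k$, Theorem \ref{stab} gives $L$ with $|A\triangle L^r|=O(l)$. In each case below we choose $K\subseteq L$, normalize the Perron vector by $\sum_Kx_i=\sigma$, and put $X=\max x_i$. For $i\in K$, the number $(x_i^d-1)/t$ is the sum of $x^{w'}$ over the ones of slice $i$ outside $K^r$, minus the same sum over its zeros inside $K^r$. By convexity,
\begin{equation}\label{convex}
d(\sigma-|K|)\le\sum_{i\in K}(x_i^d-1).
\end{equation}
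Let $z=|K^r\setminus A|=O(l)$.

\textbf{Case 1:} $\gamma=0$. Then $|L|=k$, and we take $K=L$. We have $x_i^d=1+o(X^d)$ on $K$ and $x_u^d=O(lX^d/k^d)$ elsewhere. So $x_i\to1$ on $K$, and $x_u=O(l^{1/d}/k)=o(1)$ elsewhere.

For $u\notin K$, consider the ones having $u$ in one position and letters of $K$ in all others. Let $a_u$ of them have head $u$, and let $b_u$ be the number of the rest. Then $x_u^d\le t(a_u+o(l))$. A word with head in $K$ and at least two letters outside $K$ has $x^{w'}=o(l^{1/d}/k)$. Hence \eqref{convex} and Lemma \ref{lower} give
\[
\phi(l)+(1-o(1))kz\le\sum_ub_ua_u^{1/d}+o(l^{r/d}),\qquad\sum_u(a_u+b_u)\le l+z.
\]
In particular, $z=O(l^{r/d}/k)=o(l)$.

Adding optimal pairs shows that $\phi(l_1+l_2)>\phi(l_1)+\phi(l_2)$ for $l_1,l_2\ge1$. If $l$ is constant, we therefore have $z=0$ and $a_v+b_v=l$ for some $v$. If $l\to\infty$, then $\sum_u((a_u+b_u)/l)^{r/d}\ge1-o(1)$, so some $v$ has $a_v+b_v\sim l$. It follows that $b_va_v^{1/d}\sim\phi(l)$, which forces $a_v\sim l/r$.

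\textbf{Case 2:} $\gamma>0$. Put $\omega=\log k$. Let $H$ be the set of vertices lying in at least $k^d/\omega$ words of $A\triangle L^r$, and take $K=L\setminus H$. Then $|H|=O(\omega)$ and $N:=|K|=k+O(\omega)$. For $u\in H$ define $a_u,b_u$ as above, and put
\[
\alpha_u=\frac{a_u}{N^d},\qquad\beta_u=\frac{b_u}{dN^d},\qquad\gamma_u=\frac{\alpha_u+d\beta_u}r\in[0,1].
\]
Call the remaining words of $A\setminus K^r$ \emph{waste}. Let their number be $\nu rN^d$, and write $z=\zeta rN^d$.

A vertex $u\notin K\cup H$ has $x_u=o(X)$, and $O(k^d)$ ones contain such a vertex. There are only $O(\omega^2k^{d-1})$ other waste words. So the sum of $x^{w'}$ over waste words with head in $K\cup H$ is $o(k^dX^d)$. It follows that $x_i^d=1+o(X^d)$ on $K$ and $x_u^d\le1+o(X^d)$ on $H$. Hence $X\to1$, and $x_i\to1$ on $K$.

Since $|A\triangle K^r|=O(\omega k^d)$, we also have $\sum_K|x_i-1|=O(\omega)$. Consequently $\sum_H|x_u^d-\alpha_u|=o(1)$. By the AM--GM inequality, $\beta_ux_u\le((d\beta_u+x_u^d)/r)^{r/d}$. Thus \eqref{convex} and Lemma \ref{lower} yield
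\begin{equation}\label{chain}
k+\gamma^{r/d}\le N+\sum_H\beta_ux_u-\frac rd\zeta+o(1)\le N+\sum_H\gamma_u^{r/d}-\frac rd\zeta+o(1).
\end{equation}
Counting the ones gives
\begin{equation}\label{count}
k+\gamma=N+\sum_H\gamma_u+\nu-\zeta+o(1).
\end{equation}
Let $\chi$ be the periodic extension of $s-s^{r/d}$ from $[0,1]$. Subtraction gives
\[
\sum_H\chi(\gamma_u)+\nu+\zeta/d\le\chi(\gamma)+o(1).
\]
On the other hand, $\chi(\gamma)\le\sum_H\chi(\gamma_u)+\chi(\nu)+\chi(-\zeta)+o(1)$ by \eqref{count} and Lemma \ref{subadd}. For $s>0$ we have $\chi(s)<s$ and $\chi(-s)<s/d$. So $\nu,\zeta\to0$.

Suppose that $\gamma<1$. Lemma \ref{subadd} gives $v\in H$ with $\sum_{u\ne v}\|\gamma_u\|=o(1)$. Add to $K$ every $u\in H\setminus\{v\}$ with $\gamma_u>1/2$. By \eqref{count}, the new set has $k$ vertices and $\gamma_v\to\gamma$. Then \eqref{chain} is asymptotically tight, so $\alpha_v,\beta_v\to\gamma$, as required. If $\gamma=1$, then $\sum_H\|\gamma_u\|=o(1)$. In this case $A$ differs from a copy of $J_{k+1}^r$ in $o(k^d)$ entries, and any vertex of that copy serves as $v$.
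\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For Items 1 and 2, Lemma \ref{coarse} allows us to assume $l\to\infty$. Let $V=K\cup\{v\}$ be the vertex set of the bordered tensor given by that lemma.

\textbf{For Item 1:} Suppose that $A$ has $N\ge1$ ones outside $V^r$. Then $N=o(l)$. As in Lemma \ref{exchange}, the normalized Perron vector satisfies $x_i\to1$ on $K$ and $x_v\sim y$, and moreover $x_u=o(y)$ outside $V$. Delete these $N$ ones. For each deleted one with head in $V$, add $o(1)$ to a border entry with the same head, so that the eigenvalue equation at that head is preserved. The result is a typical tensor $B$ with $\rho(B)=\rho(A)$.

Form $B'$ by adding $N$ ones inside $V^r$ to $A\cap V^r$. If $\gamma<1$, use border words, for which there is room. If $\gamma=1$, use any words, and note that $y\to1$. Lemma \ref{exchange} gives $\rho(B')-\rho(B)\ge(1-o(1))Ny/k>0$, a contradiction.

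\textbf{For Item 2:} If $\gamma<1$, then $y$ stays away from $1$. By Lemma \ref{exchange}, moving a border one to a zero in $K^r$ increases the spectral radius. So does moving a one with $|w|_v\ge2$ to the border. Hence $A$ is bordered.

Now let $m=o(k^d)$, and regard $A$ as being of kind $(-)$. By Lemma \ref{expand}, its zero set $Z$ maximizes $Q$ up to $o(m^2)$. Assume $m/k^{r-2}\to\infty$. Taking $m$ border words as zeros, $\lfloor m/r\rfloor$ of them with head $v$, gives $2rQ\sim m^2$.

For fixed $\delta>0$, at most $r/\delta$ vertices have $D_i\ge\delta m$. Only $o(m)$ words have two positions occupied by such vertices, so their $D_i$ sum to at most $m+o(m)$. The other vertices contribute at most $\delta rm^2$ to $\sum D_i^2$. By \eqref{Q}, some vertex, which we now call $v$, has $D_v\sim m$ and $b_v\sim m/r$, and all other $D_i$ are $o(m)$.

Moving a zero from $w$ to $\tilde w$ therefore changes $Q$ by $(|\tilde w|_v-|w|_v)m/r+o(m)$. It changes $R_2$ by $o(\eta^2m)$. So every zero contains $v$ at least as often as every one does. Since $k^{r-2}\ll m\ll k^d$, both a zero and a one contain $v$ exactly once. Hence $A$ is bordered.

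\textbf{For Item 3:} Let $M=\binom r2k^{r-2}$. Take as zeros the words with at least two positions in $\{1,2\}$, adjusted in $o(M)$ entries. This gives $2rQ\sim32M^2$.

If $A$ contains $J_k^r$, then all its zeros contain one vertex $v$. Let $\mu\le M+o(M)$ of them contain $v$ at least twice. Then $D_v=4M+\mu+o(M)$, and $D_i\le2M+o(M)$ for $i\ne v$. Only $o(M)$ words have three positions in a given bounded set. So, for fixed $\delta$, the $D_i$ with $i\ne v$ and $D_i\ge\delta M$ sum to at most $4M-\mu+o(M)$. Thus
\[
2rQ\le(4M+\mu)^2+2M(4M-\mu)+o(M^2)\le(31+o(1))M^2,
\]
and $A$ is not maximum.

\textbf{For Item 4:} Lemma \ref{lower} gives the lower bound in the first formula. The upper bound follows from \eqref{first} if $m\ge C_r'k^{r-2}$, and from $\sigma\le k+1$ otherwise. If $m/k^d$ is below a small constant, Lemma \ref{expand} gives $\sigma=k+1-(1+O(tm))tm/d$, which implies the second formula. Otherwise that formula follows from $k\le\sigma\le k+1$.
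\end{proof}

\textbf{Remark:} Let $\gamma=l/(rk^d)$ stay away from $0$ and $1$. For a symmetric array $W\colon K^d\to[0,1]$ with mean $\gamma$, let $s_i$ be its slice sums, and let $\Sigma$ be the maximum of $k^{1-2d}\sum s_i^2$. Then
\[
g_r(e)^{1/d}=k+\gamma^{r/d}+\frac{r\gamma^{2/d}}{2k}(\Sigma-2\gamma^2)+o(1/k).
\]
Indeed, symmetrizing the border of $A$ gives a $W$ with $D_i=rds_i+o(k^{d-1})$, because $\tau\to1$. The upper bound follows from Lemma \ref{expand}, using $\eta b\le\gamma^{r/d}(k/\sigma)^r$ and $2rQ\le\sum D_i^2$. By convexity, some optimal $W$ is $\{0,1\}$-valued outside one class, and it gives the matching construction. Thus the next term of $g_r(e)$ encodes the largest sum of squared degrees of a $d$-uniform hypergraph. To our knowledge, that maximum is not known in general for $d\ge3$.

\section{Maximum tensors with small $l$ or $m$}
We need an inequality for sums of squares. Let $f\colon K^s\to[0,\kappa]$ have total weight $\kappa+Y$, where $s\ge2$ and $Y\ge0$. Put $D_i=\sum_wf(w)|w|_i$, and label the vertices so that $D_1\ge D_2\ge\cdots$. Define
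\[
C=s\kappa,\qquad P=(s-1)Y+C,\qquad\epsilon=P-D_1,\qquad\delta=D_1-D_2.
\]
Counting the letters other than $1$ gives
\begin{equation}\label{excess}
\epsilon=\kappa-f(1^s)+\sum_wf(w)\max(s-1-|w|_1,0).
\end{equation}
Let $\psi(Y)=C^2(\lfloor Y/C\rfloor+\{Y/C\}^2)$, where braces denote the fractional part. This is the largest sum of squares of numbers in $[0,C]$ with sum $Y$, and $\psi(Y)\ge CY-C^2/4$. Put $G=P^2+\psi(Y)-\sum D_i^2$.

\begin{lemma}\label{squares}
The following hold.
\begin{enumerate}
\item $G\ge\epsilon(\epsilon+2\delta-2C)$ and $3\epsilon+\delta\ge(s-1)Y$.
\item $2\sum D_i^2\le(P+Y)^2+\delta^2$.
\item If $Y\le C$, then $G\ge2\epsilon'(P-Y-\epsilon')$, where $\epsilon'=\min(\epsilon,(P-Y)/2)$.
\item $G\ge\min(\frac32C\epsilon,\frac14C^2)$, unless $s=2$ and $C<Y<7C$.
\end{enumerate}
\end{lemma}
The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{small}]
Let $A$ be maximum. By Theorem \ref{main}, it is of kind $(+)$ if $2\le l=o(k)$, and of kind $(-)$ if $m=o(k)$. In both cases $|\eta|b^2\to0$.

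\textbf{Step 1: the value of $a$ in case $(+)$.} The function $a(l-a)^d$ is strictly log-concave, and
\begin{equation}\label{artanh}
\log\frac{(a+1)(b-1)^d}{ab^d}=2\artanh\frac1{2a+1}-2d\artanh\frac1{2b-1}.
\end{equation}
This never vanishes, since comparing fractions in lowest terms would give $b^d-(b-1)^d=1$. So the maximizer in $\phi(l)$ is unique. For constant $l$, \eqref{first} shows that $A$ uses it.

If $l\to\infty$, then $a\sim l/r$. Lemma \ref{expand}(3) with $j=1$ shows that changing $a$ by one cannot raise $\log(ab^d)$ by more than $O(\eta)=O(l^{1/d}k^{-r})$. The modulus of \eqref{artanh} is at least of order $l^{-2}$, unless $2b-1=d(2a+1)$. In that case $r\ge4$, and the order is $l^{-3}$. Either way it dominates $\eta$, so $a$ is the maximizer.

If $l\le r$, then $a=1$. Here \eqref{Q} is largest exactly when the border words use only one letter of $K$, which proves the theorem in this case. From now on let $l>r$, and put $p=l-ra=b-da$.

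If $p\ge r/2$, then \eqref{artanh} is positive, which is impossible. If $p<0$, then $a\ge2$, and comparison with $a-1$ gives
\[
\frac d{b+1/2}\le d\log\frac{b+1}b\le\log\frac a{a-1}\le\frac1{\sqrt{a(a-1)}}\le\frac1{a-0.6}.
\]
So $-p\le\lfloor0.6d+0.5\rfloor\le2d/3$. We conclude that
\[
-2d/3\le p\le d/2,\qquad|p|\le d-1,\qquad\tau=1+\frac p{da}\ge\frac23,
\]
with $\tau\ge3/4$ when $r=3$.

\textbf{Step 2: the value of $Q$ for $T$.} In case $(-)$, let $f$ be the indicator of $Z$, with $s=r$ and $\kappa=1$. In case $(+)$, delete $v$ from the weighted border words, and let $f$ record the total weight of each resulting word. Then $s=d$ and $\kappa=d+\tau$. In both cases
\[
2rQ=P^2+\psi(Y)-\Gamma,\qquad\Gamma:=G+\sum\iota_i^2,
\]
and $G(T)=0$. In case $(-)$, $\Gamma(T)$ is twice the squared distance from $Y=m-1$ to $r\mathbb Z$.

In case $(+)$, let $n=\lfloor(l-r)/(rd)\rfloor$ and $g=a-1-dn$. After its first class, $T$ has $n$ complete classes and a last class with $rg+p$ ones. We have $0\le g\le d-1$ if $p\ge0$, and $1\le g\le d$ if $p<0$. Put $j_0=-1$ if $p\le-r/2$, and $j_0=0$ otherwise. The last class has $g$, $g+j_0$ and $(d-1)g+p-j_0$ ones with heads $v$, $n+2$ and $1$. These numbers are feasible.

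Let $\theta=\frac pd(1-\frac1{ra})$. Then $\iota_1=r(\theta-j_0)$ and $\iota_{n+2}=rj_0-p(1+\frac g{da})$, and both have modulus at most $r/2$. The $n$ intermediate vertices have $\iota_i=-p/a$, and $np^2/a^2\le4/9$. Hence $\Gamma(T)\le(r^2+1)/2$.

\textbf{Step 3: $A$ has $\epsilon=0$.} By Lemma \ref{expand}(3), $\Gamma(A)\le\Gamma(T)+o(|A\triangle T|)$ for every labelling of $T$. We claim that
\begin{equation}\label{Gamma}
\Gamma(A)\le\Gamma(T)+o(1).
\end{equation}
This is clear for bounded $Y$. If $Y\to\infty$, then $\epsilon(Y/3-2C)\le G=o(Y)$ by Lemma \ref{squares}(1). By \eqref{excess}, a nonzero $\epsilon$ is at least $\min(1,\tau)$ in case $(+)$ and at least $1$ in case $(-)$. So $\epsilon=0$. Then $G\ge\sum_{i\ge2}D_i(C-D_i)-C^2/4$, so $A$ has $O(1+G)$ partly filled classes. After relabelling, $|A\triangle T|=O(1+G)$, and \eqref{Gamma} follows.

Suppose now that $\epsilon>0$. In case $(+)$ with $r\ge4$, Lemma \ref{squares}(4) gives $G\ge d(d+2/3)>(r^2+1)/2$. In case $(+)$ with $r=3$, we have $1+2Y/C=3ab/(4a+b)$. Thus $Y\le C$ for $l\le9$ and $Y\ge7C$ for $l\ge45$, and the lemma gives $G\ge99/16>5$.

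In case $(-)$ with $r=3$, it gives $G\ge9/4>2\ge\Gamma(T)$. In case $(-)$ with $r\ge4$, we have $\Gamma(T)\le r\min(Y,r/2)$. If $Y\le C$, Item 3 gives $G\ge2((r-2)Y+r-1)>rY$. If $Y>C$ and $\delta\le rm/3$, Item 2 gives $\sum D_i^2\le\frac59r^2m^2<P^2$, so $G>r^2$. If $Y>C$ and $\delta>rm/3$, Item 1 gives $G\ge1+\frac23r(r+2)-2r>r^2/2$. Each case contradicts \eqref{Gamma}.

\textbf{Step 4: case $(+)$.} By \eqref{excess}, the class of $v1^d$ is complete, and every other border one lies in the class of some $v1^{d-1}i$. Let that class have $a_i,b_i,c_i$ ones with heads $v,i,1$. These numbers are at most $d,d,d(d-1)$. Summing over $i\ge2$, there is an integer $j$ such that
\[
\sum a_i=a-1,\qquad\sum b_i=a-1+j,\qquad\sum c_i=(d-1)(a-1)+p-j.
\]
We have $\iota_1=r(\theta-j)$, so \eqref{Gamma} gives $|j-\theta|<1$. Thus $j\in\{0,\sgn p\}$. Also
\[
Q=\frac{P^2}{2r}-\frac r2(j-\theta)^2+\sum_{i\ge2}b_i\Bigl(c_i+\tau a_i-\frac{d-1}2b_i\Bigr).
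\]
Order the vertices so that $b_2\ge b_3\ge\cdots$, and shift the $a_i$ and $c_i$ as far towards small indices as their bounds allow. Vertices $i\ge2$ with equal $b_i$ have equal Perron entries. So this either raises $Q$ by at least $2/3$, contrary to \eqref{Gamma}, or produces a twin. We may therefore assume the shift has been made.

Let $Q_j$ be the value of $Q$ when $(b_2,b_3,\dots)=(d,\dots,d,g+j,0,\dots)$, with $n$ entries $d$. Any other sequence arises by removing $U$ units from the first $n$ entries, adding $U'$ units to the zero entries, and adding $z=U-U'$ to the entry $g+j$. This changes $Q$ by at most
\[
z\mu-\frac{d-1}2z^2-U\Bigl(\tau d+\frac{d-1}2\Bigr)-U'\frac{d-1}2,\qquad\mu=\tau g+p-dj.
\]
Since $-(d-1)\le\mu\le\tau d+d-1$, the change is not positive. When $j=j_0$, both bounds on $\mu$ hold with margin at least $2/3$, so the change is at most $-2/3$ unless $U=U'=0$. Finally, for $p\ne0$,
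\[
Q_{\sgn p}-Q_0=\frac{|p|}d\Bigl(2d+1+\frac{g-1}a\Bigr)-r.
\]
As $g\le\min(d,a-1)$, this is at most $-1/r$ if $|p|\le d/2$. It exceeds $1/2$ if $p\le-r/2$. By \eqref{Gamma}, $j=j_0$ and $A$ is a twin of $T$.

\textbf{Step 5: case $(-)$.} Now $1^r\in Z$, and each other zero has exactly one letter different from $1$. Let $q$ zeros have a head other than $1$, and put $B=m-q$. Let $N$ count the zeros with head $1$ that contain one of those $q$ heads. The pair $(q,N)$ determines $A$ up to twins. We have $N\le\min(dq,B-1)$, and so, with $p=m-1-rq$,
\[
Q=B(dm+1)-\frac r2B^2+N-\frac{d-1}2q\le\frac{(dm+1)^2}{2r}+\frac{m-1}2-\frac{p^2}{2r}-\frac{|p|}2.
\]
By \eqref{Gamma}, $N=\min(dq,B-1)$ and $q$ is an integer nearest to $(m-1)/r$.

It remains to break the tie when $m-1=rn+r/2$ for an integer $n$. Here $r\ge4$. Put $\xi=t/d$. In Lemma \ref{expand}, the $q$ heads have a common coordinate $z$, and
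\[
z^d=1-d\xi x_1^d,\qquad x_1^d=1-d\xi\bigl(x_1^d+(Nz+B-1-N)x_1^{d-1}\bigr).
\]
All other coordinates equal $1$. To second order, $x_1=1-B\xi+(\frac{d-1}2B^2+B+N)\xi^2$ and $z=1-\xi+(dB-\frac{d-1}2)\xi^2$. One more substitution shows that the coefficient of $\xi^3$ in $x_1+qz$ is
\begin{multline*}
\tfrac23(d^2-1)B^3-\bigl(d(d-1)(m+1)+\tfrac{d-3}2\bigr)B^2+\bigl(d(d-2)m-1\bigr)B\\
-\tfrac{(d-1)(2d-1)}6q-N\bigl(dm+1+(d-1)(B-\tfrac12)\bigr).
\end{multline*}
Its value at $(q,N)=(n,dn)$ exceeds its value at $(n+1,\,dn+r/2-1)$ by exactly $(d^2-1)/2$. The two tensors differ in $O(1)$ entries, so their remainders $R_3$ differ by $O(\xi^4m^3)=o(\xi^3)$. Hence $q=n$, as claimed.
\end{proof}

\textbf{Remark:} Some exclusion is necessary for $r=3$. When $l=12$, the twelve border words over $\{v,1,2\}$ give $Q=48$, whereas the pattern of Theorem \ref{small} gives $Q=45$.

\section{Maximum tensors of order three}
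We keep the assumptions and notation of Theorem \ref{three}. For a bordered tensor $A$ with $l$ border ones, let $W_{ii'}$ be the proportion of the class $[i,i']$ that lies in $A$. The symmetrization $\bar A$ has entries $W_{ii'}$ on that class. Write $\Lambda(W)=\rho(\bar A)$. By Lemma \ref{PF}(4), $\rho(A)\le\Lambda(W)$. The definition of $\Lambda$ extends to all symmetric $W$ with entries in $[0,1]$ and total $l/3$. A star denotes multiplication by $k^3/(3\gamma)$, as in $\Lambda^*$ and $\rho^*$.

Let $s$ be the vector of row sums of $W$, and put
\[
S(W)=\sum s_i^2,\qquad\Theta(W)=s^TWs-\frac13\sum s_i^3.
\]
Normalize the Perron vector of $\bar A$ by $\sum_Kx_i=\sqrt\Lambda$. Write $y=x_v$ and $\alpha=y/\Lambda$. Then $x_i^2=1+2\alpha(Wx)_i$ and $\Lambda y^2=x^TWx$, where $W$ acts on the coordinates in $K$. Hence $y=\sqrt\gamma+O(1/k)$ and
\begin{equation}\label{xexp}
x_i=1+\alpha s_i+\alpha^2\bigl((Ws)_i-s_i^2/2\bigr)+O(k^{-3}).
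\end{equation}
Along the segment from $W$ to another such matrix $W+\Delta$, Lemma \ref{PF}(4) gives $\Lambda'=3y\,x^T\Delta x/\|x\|_3^3$. The entries of $\Delta$ sum to zero, so \eqref{xexp} yields
\begin{equation}\label{deriv}
\Lambda'=\kappa\bigl(S'+\alpha\Theta'+O(\|\Delta\|_1/k)\bigr),\qquad\kappa=\frac{3y\alpha}{\|x\|_3^3}=\frac{3\gamma}{k^3}(1+O(1/k)).
\end{equation}
Since $S'=O(k\|\Delta\|_1)$ and $\alpha\Theta'=O(\|\Delta\|_1)$, it follows that
\begin{equation}\label{E1}
\Lambda^*(W+\Delta)-\Lambda^*(W)=S(W+\Delta)-S(W)+O(\|\Delta\|_1).
\end{equation}

We next measure the loss caused by asymmetry. In this section $\iota_i=3b_i-D_i$ is computed with all border words having weight $1$, and $\iota_v=3a-l$. A class is \emph{partial} if it contains both a one and a zero.

\begin{lemma}\label{asym}
If $A$ has $O(1)$ partial classes, then
\[
\Lambda^*(W)-\rho^*(A)=\frac1{36}\Bigl(\sum_{i\in K}\iota_i^2+\gamma^{-3/2}\iota_v^2\Bigr)+o(1).
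\]
Suppose further that $[u,i]$ is the only partial class, and that $s_u-s_i$ is at least a positive constant times $k$. For a given $W$, the arrangement $(\iota_u,\iota_i,\iota_v)=\pm(2,-1,-1)$ has strictly larger spectral radius than $\pm(-1,2,-1)$.
\end{lemma}
\begin{proof}
Lemma \ref{exchange} gives $\Lambda-\rho(A)=O(1/k)$. Write the Perron vector of $A$ as $(x_z\exp\xi_z)_z$, normalized to have sum $\sqrt{\rho(A)}$ on $K$. Subtracting the two systems of eigenvalue equations gives
\[
\sum_K|\xi_z|=O\Bigl(|\xi_v|+\frac1k\sum_K|\xi_z|+k^{-2}\Bigr),\qquad
|\xi_v|=O\Bigl(\frac1k\sum_K|\xi_z|+k^{-2}\Bigr).
\]
Hence $\|\xi\|_1=O(k^{-2})$. Define
\[
\nu_z=\sum_{w_0=z}(A_w-\bar A_w)x^w,\qquad M_{zz'}=\sum_{w_0=z,\ w_1=z'}\bar A_wx^w,\qquad\mathcal L=\operatorname{diag}(\Lambda x_z^3)-M.
\]
The matrix $\mathcal L$ is symmetric, and $M_{zz'}=O(k)$. The equations for $A$ read
\[
\rho(A)x_z^3=\sum_{w_0=z}A_wx^w\exp(\xi_{w_1}+\xi_{w_2}-2\xi_z).
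\]
Sum over $z$ and expand to second order. As $A-\bar A$ sums to zero on each class, we obtain
\[
(\Lambda-\rho(A))\|x\|_3^3=3\nu^T\xi-3\xi^T\mathcal L\xi+O(k^{-4})=O(k^{-2}).
\]
Expanding the individual equations to first order now gives $\|2\mathcal L\xi-\nu\|_1=O(k^{-2})$. Therefore
\begin{equation}\label{penalty}
(\Lambda-\rho(A))\|x\|_3^3=\tfrac32\nu^T\xi+O(k^{-4}),\qquad\xi_z=\frac{\nu_z}{2\Lambda x_z^3}+O(k^{-3}).
\end{equation}
Only $O(1)$ of the $\nu_z$ are nonzero, and $\nu_z=y\iota_z/3+O(1/k)$. This proves the first assertion.

For the second, the two vectors $\nu^{(1)},\nu^{(2)}$ equal $\omega(2,-1,-1)$ and $\omega(-1,2,-1)$ on $(u,i,v)$, where $\omega=\pm yx_ux_i/3$. Let $\zeta=\xi^{(1)}+\xi^{(2)}$. By the symmetry of $\mathcal L$,
\[
\nu^{(1)T}\xi^{(1)}-\nu^{(2)T}\xi^{(2)}=3\omega(\zeta_u-\zeta_i)+O(k^{-4}).
\]
For $z,z'\in K$ we have $M_{zz'}=k+O(1)$ and $M_{zv}=ys_z+O(1)$. So, for $z\in\{u,i\}$,
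\[
\Lambda x_z^3\zeta_z=\frac\omega2+k\sum_{z'\in K}\zeta_{z'}+ys_z\zeta_v+O(k^{-2}).
\]
Also $\zeta_v=-\omega/(\Lambda y^3)+O(k^{-3})$ and $x_z^{-3}=1-3\alpha s_z+O(k^{-2})$. Thus
\[
\Lambda(\zeta_u-\zeta_i)=-\omega(s_u-s_i)\Bigl(\frac{3\alpha}2+\frac1{\Lambda y^2}\Bigr)+O(k^{-2}).
\]
Hence $\omega(\zeta_u-\zeta_i)$ is negative and of order $k^{-3}$. The assertion follows from \eqref{penalty}.
\end{proof}

Now let $A$ be maximum. It is bordered by Theorem \ref{main}. Lemma \ref{asym}, applied to $T$, gives
\begin{equation}\label{near}
\Lambda^*(W)\ge\rho^*(A)\ge\rho^*(T)\ge\Lambda^*(W_T)-O(1).
\end{equation}
Put $U=W$ if $\gamma>1/2$, and $U_{ii'}=1-W_{ii'}$ otherwise. The total of $U$ is $E=l'/3\ge(\frac12+\varepsilon)k^2$, and $S(U)-S(W)$ depends only on $k$ and $l$.

A \emph{pattern} consists of a $j$-set $J\subset K$ and a vertex $u\in K$. It has type H if $u\notin J$, and then we put $I=J$. It has type V if $u\in J$, and then we put $I=K\setminus J$. The cells $(u,i)$ and $(i,u)$ with $i\in I$ are \emph{free}. A matrix \emph{fits} the pattern if it agrees with the indicator of $J\times J$ on all other cells.

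\begin{lemma}\label{shape}
For some pattern, the total discrepancy of $U$ on the cells that are not free is $o(k)$. Type V can occur only if $q<k-j$.
\end{lemma}
\begin{proof}
In this proof $s_i$ denotes the row sums of $U$. Direct calculation gives $S(U_T)=E^{3/2}-q(j-q)+O(k)$. By \eqref{E1} and \eqref{near}, $S(U)\ge E^{3/2}-O(k^2)$.

Ahlswede and Katona \cite{AK} proved that a graph with $n$ vertices and edge density $\beta\ge1/2$ has sum of squared degrees at most $(\beta^{3/2}+o(1))n^3$. Applied to large random graphs sampled from $U$ with vertex weights $p_i>0$, this gives
\begin{equation}\label{AKw}
\sum_ip_i(Up)_i^2-(p^TUp)^{3/2}\le0\qquad\text{whenever }p^TUp>\tfrac12\Bigl(\sum p_i\Bigr)^2.
\end{equation}
At the all-one vector, the left side is at least $-O(k^2)$. Its derivative in $p_i$ there is
\[
s_i^2+2(Us)_i-3\sqrt E\,s_i\le(s_i-\sqrt E)(s_i-2\sqrt E),
\]
and $2\sqrt E-s_i\ge0.4k$. Suppose that $\delta k$ vertices have $s_i\ge\sqrt E+\delta k$, for a fixed $\delta>0$. Lowering their weights by a small constant $\theta$ raises the left side by at least $(0.4\delta^2\theta-O(\theta^2))k^3$, contrary to \eqref{AKw}. So all but $o(k)$ row sums are at most $\sqrt E+o(k)$. Since $\sum s_i(\sqrt E-s_i)=o(k^3)$, all but $o(k)$ of them are within $o(k)$ of $0$ or $\sqrt E$.

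Let $J'=\{i:s_i>j/2\}$ and $\Delta=U-1_{J'\times J'}$. We have shown that $j':=|J'|=j+o(k)$ and $N:=\frac12\|\Delta\|_1=o(k^2)$. Since $k-j<j/2$, the row sums $f_i$ of $\Delta$ satisfy $|f_i|\le j/2+o(k)$. Let $\Omega$ be the total of $U$ on $(K\setminus J')^2$. Comparing
\[
S(U)=j'^3+2j'\sum_{J'}f_i+\sum f_i^2\qquad\text{with}\qquad E^{3/2}\ge j'^3+\tfrac32j'\sum f_i
\]
gives $E^{3/2}-S(U)\ge j'(N+\Omega)-\sum f_i^2$.

Let $B=\{i:|f_i|>k^{1/2}N^{1/4}\}$. Then $|B|^2=o(N)$ and $\sum_{i\notin B}f_i^2=o(kN)$. Hence $N':=N-\sum_B|f_i|\ge-o(N)$, and
\begin{equation}\label{defS}
E^{3/2}-S(U)\ge\sum_B|f_i|(j-|f_i|)+j(N'+\Omega)-o(kN).
\end{equation}
The right side is at least $(j/2-o(k))N$, so $N=O(k)$. It follows that $j'=j+O(1)$ and, after relabelling, $\|U-U_T\|_1=O(k)$. Now \eqref{E1} and \eqref{near} bound the left side of \eqref{defS} by $q(j-q)+O(k)$. With $\chi(z)=\{z\}(1-\{z\})$, we obtain
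\[
\sum_B\chi(f_i/j)+(N'+\Omega)/j\le\chi(q/j)+o(1).
\]

Comparing the totals of the matrices gives $q/j\equiv\sum_Bf_i/j+\nu\pmod1$, where $|\nu|\le N'/j+o(1)$. Since $\chi(\nu)<|\nu|$ for $\nu\ne0$, subadditivity forces $\nu\to0$ and $N',\Omega=o(k)$. Lemma \ref{subadd} then gives a vertex $u$ with $N=|f_u|+o(k)$. So all but $o(k)$ of the mass of $\Delta$ lies in row and column $u$ and has the sign of $f_u$. The totals leave two possibilities.

If $j'=j+1$ and $f_u=q-j+o(k)$, then $u\in J'$, and we take $J=J'\setminus\{u\}$. If $j'=j$ and $f_u=q+o(k)$, we take $J=J'$. In the latter case, $u\in J$ requires $q\le k-j+o(k)$, and hence $q\le k-j-\varepsilon k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Take the pattern from Lemma \ref{shape}, and let $\mu=o(k)$ be the discrepancy. Correct it, and restore the total using the free cells. This gives a matrix $U^0$ fitting the pattern, with $\|U-U^0\|_1\le2\mu$.

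Along the segment from $U$ to $U^0$, the derivative of $S$ is $\sum(U^0-U)_{ii'}(s_i+s_{i'})$. The quantity $s_i+s_{i'}$ is $j+q+o(k)$ on the free cells. It is at least $2j-o(k)$ on $J\times J$, and at most $\max(j,2q)+o(k)$ on the other cells. By \eqref{E1}, the correction raises $\Lambda^*$ by at least $\varepsilon k\mu/2$.

When $U$ fits the pattern, the rows of $W$ indexed by $I$ agree outside column $u$. So $x_i^2-2\alpha x_uW_{ui}$ is constant on $I$, and $x_i-\alpha W_{ui}$ is constant there up to $O(k^{-3})$. For a change $\Delta$ supported on the free cells, the formula $\Lambda'=3y\,x^T\Delta x/\|x\|_3^3$ therefore shows that
\begin{equation}\label{E2}
\Lambda^*(W)+\sum_{i\in I}W_{ui}(1-W_{ui})\quad\text{changes by }O(\|\Delta\|_1/k).
\end{equation}
Let $U_{\rm H},U_{\rm V}$ be the matrices of the selections (H) and (V), and let $W_{\rm H},W_{\rm V}$ correspond to them. If our pattern has type X, we have proved that
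\begin{equation}\label{type}
\Lambda^*(W)\le\Lambda^*(W_{\rm X})-\frac{\varepsilon k\mu}2-\sum_{i\in I}U^0_{ui}(1-U^0_{ui})+O(1).
\end{equation}

\textbf{The type.} Suppose that $q<k-j$, so that both types exist. Direct calculation gives
\[
S(U_{\rm H})=S(U_{\rm V}),\qquad\Theta(U_{\rm H})-\Theta(U_{\rm V})=3jq^2+O(k^2).
\]
(The tie in $S$ is familiar for graphs \cite{AFNW}.) On the segment between $W_{\rm H}$ and $W_{\rm V}$ we have $\|\Delta\|_1=O(k)$. So $S$ varies by $O(k^2)$ and $\Lambda$ by $O(1/k)$. By \eqref{xexp},
\[
\Lambda y^2=l/3+2\alpha S+O(1),\qquad\|x\|_3^3=k+\alpha l+y^3+O(1/k).
\]
As $\alpha=\sqrt\gamma\,k^{-2}+O(k^{-3})$, it follows that $y$, $\alpha$ and $\kappa$ are constant on the segment up to factors $1+O(k^{-2})$. Integrating \eqref{deriv} gives
\[
\Lambda^*(W_{\rm H})-\Lambda^*(W_{\rm V})=\sqrt\gamma\,k^{-2}\bigl(\Theta(W_{\rm H})-\Theta(W_{\rm V})\bigr)+O(1).
\]
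For $\gamma>1/2$ this is positive and of order $k$. For $\gamma<1/2$ we have $\Theta(W)=\text{const}+kS(U)-\Theta(U)$, so it is negative and of order $k$.

By \eqref{near} and \eqref{type}, the pattern has the type of $T$, and $\mu=O(1/k)$. The entries of $U$ are multiples of $1/6$, so $\mu=0$. The same two inequalities then show that $A$ has $O(1)$ partial classes.

\textbf{The partial classes.} Let $c_i=6U_{ui}$ for $i\in I$, so that $\sum c_i=6q+c$. After relabelling, $\|W-W_T\|_1=O(1)$. By \eqref{E2} and Lemma \ref{asym}, the quantity
\[
\Gamma=\sum_{i\in I}\bigl(c_i(6-c_i)+\iota_i^2\bigr)+\iota_u^2+\gamma^{-3/2}\iota_v^2
\]
satisfies $\Gamma(A)\le\Gamma(T)+o(1)$. The value of $\Gamma(T)$ is $0$ for $c=0$, and $9$ for $c=3$. It is $10+\gamma^{-3/2}$ for $c=1,5$, and $13+\gamma^{-3/2}$ for $c=2,4$.

Now $3\mid\iota_i$ if and only if $3\mid c_i$, and each of $\iota_u,\iota_v$ is divisible by $3$ if and only if $c$ is. A partial class contributes $6$ to the sum if $c_i\in\{1,5\}$ and $|\iota_i|=1$, and at least $9$ otherwise. So $A$ can have more than one partial class only in the following way. There are exactly two, $[u,i]$ and $[u,i']$, with $c_i=c_{i'}\in\{1,5\}$, and all four imbalances have modulus $1$. Then the slices $i$ and $i'$ are identical, so their Perron entries agree. Exchanging a one and a zero in slice $v$ gives a twin with one partial class.

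We may thus assume that there is at most one partial class $[u,i]$. The numbers $\iota_u,\iota_i,\iota_v$ have sum zero and are congruent modulo $3$. If $3\mid c$, the bound on $\Gamma$ makes them all zero. Otherwise it makes them a permutation of $\pm(2,-1,-1)$, with $|\iota_v|=1$ because $\gamma\le1-\varepsilon$. The row sums of $W$ at $u$ and $i$ differ by at least $\varepsilon k-O(1)$. By Lemma \ref{asym}, the imbalance $\pm2$ lies at whichever of them has more ones in its slice. These are the head counts of $T$. They determine the class up to the order of the letters in the tails, so $A$ is a twin of $T$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{subadd}]
For $s,s'\ge0$ with $s+s'\le1$,
\[
\chi(s)+\chi(s')-\chi(s+s')=-\int_0^s\!\!\int_0^{s'}\chi''(p+p')\,dp'\,dp\ge css'.
\]
By reflection and periodicity, the left side is at least $c\|s\|\|s'\|$ for all real $s,s'$. So $\chi$ is subadditive. Under the hypothesis, any two disjoint subsums $s,s'$ satisfy $\|s\|\|s'\|=o(1)$.

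Suppose that the norms other than the largest have sum at least a fixed $\delta\in(0,1)$. Sort the terms by norm, and deal them alternately into two groups. Each group has total norm at least $\delta/2$. So it contains terms of total norm at least $\delta/4$ that lie on the same side of their nearest integers. Either one of these has norm at least $1/4$, or adding them one at a time reaches a subsum of norm at least $\delta/4$. This gives two disjoint subsums with norms at least $\delta/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{squares}]
Note that $\sum D_i=P+Y$.

\textbf{For Item 1:} For $i\ge2$ write $D_i=D_i'+D_i''$, where $D_i'\le C$ comes from the words with exactly one letter other than $1$. By \eqref{excess}, $X:=\sum D_i''\le2\epsilon$. Also $\sum D_i'=Y+\epsilon-X$. Since $\psi$ is increasing and $2C$-Lipschitz,
\[
\sum_{i\ge2}D_i^2\le\psi(Y)+2C\max(\epsilon-X,0)+X(D_2+C)\le\psi(Y)+2\epsilon(D_2+C).
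\]
Together with $P^2-D_1^2=\epsilon(\epsilon+2D_1)$, this gives the first inequality. The second restates $D_2\le C+2\epsilon$.

\textbf{For Item 2:} We have $\sum D_i^2\le D_2(P+Y)+\delta D_1$. Now use $2D_2\le P+Y-\delta$ and $2D_1\le P+Y+\delta$.

\textbf{For Item 3:} Here $\psi(Y)=Y^2$. If $\epsilon\le(P-Y)/2$, use $\sum D_i^2\le(P-\epsilon)^2+(Y+\epsilon)^2$. Otherwise use $\sum D_i^2\le D_1(P+Y)\le(P+Y)^2/2$.

\textbf{For Item 4:} Scale so that $C=1$. If $Y\le1$, the claim follows from Item 3 and $P-Y\ge1$. Let $Y>1$. Then $\delta\ge2-2\epsilon$. For $s\ge3$ this follows from $D_2\le Y+\epsilon$, and for $s=2$ from Item 1 and $Y\ge7$.

We now apply Item 1. If $\epsilon\le1/2$, then $G\ge\epsilon(2-3\epsilon)\ge\min(3\epsilon/2,1/4)$. If $\epsilon>1/2$ and $\delta\ge1$, then $G\ge1/4$. If $\delta<1$ and $(s-1)Y\ge7$, then $\epsilon\ge2$ and $\epsilon+2\delta\ge7/3$, so $G\ge2/3$.

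In the remaining case, $\delta<1$, $s\ge3$ and $1<Y<7/2$. Item 2, with $P\ge2Y+1$ and $\psi(Y)\ge Y-1/4$, gives $G\ge2Y-Y^2/2-1/4>1/4$.
\end{proof}

\end{document}
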